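\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\Lam}{\mathcal L}
\newcommand{\search}{\textit{search}}
\newcommand{\com}[1]{\quad\texttt{/* #1 */}}

\title{Maximum Cardinality Matching\\ by Repeating One Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard $O(\sqrt n\,m)$ algorithms for cardinality matching alternate
two searches: one selects a subgraph, and the other packs augmenting paths
into it. We show that a single depth-first search can do both jobs. The
labels it leaves behind select the next subgraph, through a price rule like
that of an auction. This gives a short and complete proof of the time bound
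that never considers a shortest augmenting path.
\end{abstract}

\section{Introduction}

The bound $O(\sqrt n\,m)$ for matching in general graphs has been easier to
state than to prove. It is due to Micali and Vazirani \cite{MV}, whose
algorithm received a full proof decades later \cite{V}. Gabow and Tarjan
\cite{GT91} and Goldberg and Karzanov \cite{GK} derive it within larger
theories. The most accessible treatments are Gabow's \cite{G17} and its
revision by Mehlhorn and Nobahari \cite{MN}. Both follow the plan of Hopcroft
and Karp \cite{HK}. They compute the length of a shortest augmenting path,
prove that an auxiliary graph represents all paths of that length, and
extract a maximal disjoint set by a second search, which has a delicate
analysis of its own. Izumi, Kitamura and Yamaguchi \cite{IKY} ease the
verification but pay slightly in running time. Faster algorithms have
recently been announced \cite{OAI,LLZ}. Our concern is the proof of the
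classical deterministic bound.

We prove that bound with one search procedure and four short lemmas. There
are no shortest paths, priority queues or weighted searches, and augmenting
paths need not be proved to form a maximal set. The only result used without
proof is the set-merging algorithm of \cite{GT85}, which \cite{G17} also
uses.

Two observations make this possible. The first is a price rule. After a
search we raise the price of each blossom that the augmenting paths missed,
and we lower the price of each inner vertex \emph{and of each vertex on an
augmenting path}. With this rule no second search is needed to adjust prices,
and every matched edge remains available to the next search. The second
observation is that the search can form a blossom exactly when an edge is
scanned for the second time. It is then evident that no blossom is
overlooked, a fact that takes an appendix of four lemmas in \cite{G17}.

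Much is taken from earlier work. Blossoms, their expansion and prices on odd
sets are Edmonds' \cite{E1,E2}. The closest algorithms are those of Gabow and
Tarjan \cite{GT91} and Duan and Pettie \cite{DP}. From them we take
approximately tight edges, blossoms that persist between rounds, and the
bound on the error by duality. In those algorithms an augmentation step is
followed by a separate search that determines the price change. Our search
is the path-preserving search of \cite{GT91}, with a different test for
blossom steps and a different proof. Huang and Pettie \cite{HP} also analyze
a version of that search by invariants, and they run it twice per round.
Changing a price at the moment of rematching is the idea of the auction
algorithm \cite{B}. Our representation of paths follows \cite{G76}.

Section \ref{sec:approach} states what the search delivers and gives the
algorithm, which has two phases. Section \ref{sec:prices} shows that Phase 1
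finds a nearly maximum matching. Section \ref{sec:search} presents the
search. Section \ref{sec:ds} supplies the data structure and concludes with
the theorem.

\paragraph*{Terminology}
The input $G=(V,E)$ has $n$ vertices and $m$ edges. We discard isolated
vertices, so $n\le 2m$. Contracted graphs keep parallel edges, and their
edges are identified with edges of $G$. An edge \emph{leaves} a set if
exactly one of its ends is in the set. The machine is a RAM with words of
$\Theta(\log n)$ bits.

Fix a matching $M$. A vertex $v$ is either \emph{free} or has a \emph{mate},
written $v'$. Paths do not repeat vertices. An \emph{augmenting path} joins
two distinct free vertices and alternates between unmatched and matched
edges. \emph{Flipping} a path exchanges its matched and unmatched edges; to
\emph{augment} is to flip an augmenting path. An \emph{even path} is a single
vertex, or an alternating path whose first edge is unmatched and whose last
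edge is matched.

A \emph{blossom} with \emph{base} $b$ is a vertex set $B\ni b$ such that $b$
has no mate in $B$, and for each $v\in B$ some even path from $b$ to $v$ lies
within $B$. A single vertex is a blossom. The last edges of these paths show
that $M$ pairs up the vertices of $B-b$, so $|B|$ is odd. Flipping the path
to $v$ pairs up $B-v$ instead.

\section{The approach}
\label{sec:approach}

The algorithm calls a procedure \search\ with the following guarantee, which
is proved in Section \ref{sec:search}.

\begin{lemma}
\label{lem:search}
Given a graph $H$ and a matching $M$ of $H$, \search$(H,M)$ returns
vertex-disjoint augmenting paths, a set $I$ of matched vertices, and a family
$\B$ of blossoms. Let $A$ be the set of vertices on the paths. Then $A$, $I$
and the members of $\B$ are pairwise disjoint, and
\begin{itemize}
\item[(i)] the bases of the blossoms in $\B$ are exactly the free vertices
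outside $A$ and the mates of the vertices in $I$;
\item[(ii)] every edge of $H$ that leaves a blossom in $\B$ has its other end
in $I\cup A$.
\end{itemize}
\end{lemma}

Fig.~\ref{fig:main} shows the whole algorithm. The terms used in Phase 1 are
defined in Section \ref{sec:nodes}.

\begin{figure}[ht]
\hrule
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
$k\gets\lceil\sqrt n\,\rceil$; $M\gets\emptyset$; make each vertex a node of price 0\\[4pt]
\texttt{/* Phase 1 */}\\
\textbf{repeat} $k$ times \com{one round}\\
\>$H\gets$ the graph on the nodes, formed by $M$ and the edges of load $\ge0$\\
\>\search$(H,M)$, and augment $M$ along the paths found\\
\>\textbf{for} each $B\in\B$ \textbf{do}\\
\>\>contract $B$ to a node $X$; $z(X)\gets z(X)+1$\\
\>\textbf{for} each node $X\in I\cup A$ \textbf{do}\\
\>\>$z(X)\gets z(X)-1$; \textbf{if} $|X|>1$ and $z(X)=0$ \textbf{then} expand $X$\\
expand nodes until each is a single vertex\\[4pt]
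\texttt{/* Phase 2 */}\\
\textbf{repeat} \search$(G,M)$, and augment $M$ along the paths found\\
\textbf{until} no path is found
\end{tabbing}
\hrule
\caption{The matching algorithm.}
\label{fig:main}
\end{figure}

Phase 2 halts with a maximum matching. Indeed its last search has
$A=\emptyset$. Each blossom in $\B$ is odd, so by (ii) any matching of $G$
either leaves one of its vertices free or matches one of them into $I$. Thus
any matching has at least $|\B|-|I|$ free vertices. By (i), $M$ has exactly
that many.

We will see that Phase 1 falls short of the maximum by at most
$\frac34\sqrt n$ edges. So the two phases together perform $O(\sqrt n)$
searches.

\section{Phase 1 via prices on odd sets}
\label{sec:prices}

\subsection{Nodes, prices and loads}
\label{sec:nodes}

Phase 1 maintains a family $\Lam$ of odd subsets of $V$, any two of which are
nested or disjoint. It always contains the singletons, and initially nothing
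else. The maximal members of $\Lam$ are the \emph{nodes}. During this phase
$M$ is a matching of the graph obtained from $G$ by shrinking every node to a
vertex and deleting loops. The graph $H$ of a round is a subgraph of this
graph.

Each $X\in\Lam$ has an integer \emph{price} $z(X)$. Define the \emph{load} of
an edge $e$ and the \emph{total} of a vertex $v$ by
\[
\ell(e)=\sum_{X\in\Lam:\ e\text{ leaves }X} z(X),\qquad\qquad
t(v)=\sum_{X\in\Lam:\ v\in X} z(X).
\]
Two operations change $\Lam$.

To \emph{contract} a blossom $B$ of $H$, add the union $X$ of its nodes to
$\Lam$ with price 0. The nodes of $B$ become the \emph{children} of $X$, and
the base of $B$ is the \emph{base child}. The matched edges within $B$ are
removed from $M$ and stored with $X$. For each child we also store an even
path to it from the base child, within $B$. All these edges are called
\emph{stored}. If $B$ consists of one node, nothing is done and $X$ is that
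node.

To \emph{expand} a node $X$ with $|X|>1$, delete it from $\Lam$. Let $Y$ be
the child containing the end of the matched edge at $X$, or the base child if
$X$ is free. Flip the stored path to $Y$ in the stored matching, and add the
resulting matching to $M$. It pairs up the children other than $Y$. So $M$ is
again a matching, and every child is matched except for the base child of a
free $X$.

The \emph{tip} of $\{v\}$ is $v$. The tip of a larger member of $\Lam$ is the
tip of its base child. Thus fully expanding a matched node leaves none of its
vertices free, and fully expanding a free node leaves only its tip free.

\subsection{Properties of the prices}

\begin{lemma}
\label{lem:prices}
After $i\ge0$ rounds:
\begin{itemize}
\item[(a)] $z(X)>0$ for every $X\in\Lam$ with $|X|>1$;
\item[(b)] $\ell(e)\le1$ for every edge $e$;
\item[(c)] $\ell(e)\ge-2$ for every matched or stored edge $e$;
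\item[(d)] $t(v)\le i$ for every vertex $v$, with equality if $v$ is the tip
of a free node.
\end{itemize}
\end{lemma}

\begin{proof}
All four hold initially. Consider a round. It preserves (a), because a new
set gets price 1 and a nonsingleton whose price falls to 0 is deleted.

Adding or deleting a set of price 0 changes no load or total. So only the
price changes matter: $+1$ for the union of each blossom in $\B$, and $-1$
for each node in $I\cup A$. These sets are disjoint unions of nodes. Hence an
edge within a node, or within a blossom in $\B$, keeps its load. Any other
edge gains or loses at most 1 at each end.

(b) An edge that joins distinct nodes and is not in $H$ has load at most
$-1$, and it gains at most 2. An edge of $H$ that gains 1 at one end loses 1
at the other, by (ii).

(c) An edge that enters $M$ by augmenting has load at least 0, and it loses
2. An edge that stays in $M$ through the augmentation has no end in $A$. If
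it loses 1 at an end in $I$, it gains 1 at the other end, by (i). A newly
stored edge is an edge of $H$ within a blossom, so its load is at least $-2$
and does not change. A previously stored edge lies within a node, so its load
does not change either. Expanding adds only stored edges to $M$.

(d) No total rises by more than 1. After the augmentation all nodes of
$I\cup A$ are matched, so expanding them creates no free node. By (i), a node
that is free at the end of the round is therefore the union of a blossom in
$\B$ whose base was free. It has the same tip as that base, and the total of
the tip has risen by 1.
\end{proof}

\begin{lemma}
\label{lem:gap}
Let $M$ be the matching of $G$ at the end of Phase 1, and let $N$ be a
maximum matching. Then $|N|-|M|\le 3|N|/(2k)\le\frac34\sqrt n$.
\end{lemma}

\begin{proof}
Take $\Lam$, $z$, $\ell$ and $t$ as they are after round $k$, before the
final expansions. For a matching $K$ of $G$, let $c_K(X)$ count the vertices
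of $X$ that have no $K$-mate in $X$. Such a vertex is either free or the end
of an edge of $K$ leaving $X$. Hence
\begin{equation}
\label{eq:count}
\sum_{X\in\Lam}z(X)\,c_K(X)\;=\;\sum_{e\in K}\ell(e)\;+\sum_{v\text{ free in }K}t(v).
\end{equation}

Every $X\in\Lam$ has $c_M(X)=1$. To see this, consider a moment in the final
expansions when $X$ is a node. Later expansions add no edge leaving $X$. So
either one edge of $M$ leaves $X$ and no vertex of $X$ ends up free, or no
edge of $M$ leaves $X$ and only its tip ends up free. On the other hand
$c_N(X)\ge1$ since $|X|$ is odd, and $c_N(X)=1$ when $|X|=1$. By (a), the
left side of \eqref{eq:count} is thus no larger for $M$ than for $N$.

The edges of $M$ were matched or stored after round $k$, and its free
vertices are tips of free nodes. So (b), (c) and (d), applied to the right
side of \eqref{eq:count}, give
\[
-2|M|+k\,(n-2|M|)\;\le\;|N|+k\,(n-2|N|).
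\]
Therefore $2k(|N|-|M|)\le|N|+2|M|\le3|N|$. Finally $|N|\le n/2$ and
$k\ge\sqrt n$.
\end{proof}

\section{The search}
\label{sec:search}

Fig.~\ref{fig:search} gives the procedure. In this section ``vertex'' means a
vertex of $H$, and $M$ does not change.

The search grows vertex-disjoint trees, one at a time, from free roots. A
vertex placed in a tree is \emph{reached}, and it is \emph{inner} or
\emph{outer}. Matched vertices are reached in pairs. An inner vertex may later
become outer. The outer vertices are partitioned into sets, which will turn
out to be blossoms. We write $B_v$ for the set containing $v$, and $b(v)$ for
its base. When $v$ becomes outer it receives a path $P(v)$, which never
changes, and it is pushed on a stack. This is the only time $v$ is pushed.

\begin{figure}[ht]
\hrule
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
\textbf{procedure} \search$(H,M)$\\
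\textbf{while} some free vertex $f$ is unreached \textbf{do}\\
\>make $f$ an outer root, and the base of a new set $\{f\}$; $P(f)\gets f$; push $f$\\
\>\textbf{while} the stack is not empty \textbf{do}\\
\>\>$x\gets$ the top vertex of the stack\\
\>\>\textbf{if} $x$ has scanned all its unmatched edges \textbf{then} pop $x$\\
\>\>\textbf{else} $x$ scans another of its unmatched edges, $e=xy$:\\[3pt]
\>\>\>\textbf{if} $y$ is unreached and free \textbf{then} \com{path step}\\
\>\>\>\>make $y$ an inner child of $x$; output the path $P(x),y$; empty the stack\\[3pt]
\>\>\>\textbf{else if} $y$ is unreached \textbf{then} \com{grow step}\\
\>\>\>\>make $y$ an inner child of $x$, and $y'$ an outer child of $y$\\
\>\>\>\>make $y'$ the base of a new set $\{y'\}$; $P(y')\gets P(x),y,y'$; push $y'$\\[3pt]
\>\>\>\textbf{else if} $y$ has already scanned $e$ \textbf{then} \com{blossom step}\\
\>\>\>\>\textbf{while} $b(y)\ne b(x)$ \textbf{do}\\
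\>\>\>\>\>$u\gets$ the parent of $b(y)$; make $u$ outer; push $u$\\
\>\>\>\>\>$P(u)\gets P(x)$, then $e$, then $P(y)$ traced backwards from $y$ to $u$\\
\>\>\>\>\>merge $B_y$ and $u$ into the set of $u$'s parent, which keeps its base\\[3pt]
$A\gets$ the vertices on the output paths\\
$I\gets$ the inner vertices not in $A$; \ $\B\gets$ the sets disjoint from $A$
\end{tabbing}
\hrule
\caption{The depth-first search.}
\label{fig:search}
\end{figure}

\medskip\noindent\textbf{Example:}
Take the cycle $f,a,a',c,c'$, where $f$ is free, and join a second free
vertex $g$ to $c$. Grow steps from $f$ reach $a,a'$ and then $c,c'$. When
$c'$ scans $c'f$ nothing happens, and $c'$ and $a'$ are popped. Then $f$
scans the same edge. The blossom step pushes $c$ and then $a$, with
$P(c)=f,c',c$ and $P(a)=f,c',c,a',a$. After $a$ is popped, $c$ finds the path
$f,c',c,g$. The vertices $a,a'$ missed by this path have already scanned all
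their unmatched edges.

\medskip
We will show that the loop of a blossom step reaches $B_x$ without trying to
climb above a root. Given this, each step visibly preserves the following
shape. The parent of an inner vertex is outer. Each set spans a subtree whose
top vertex is its base. The bases are the roots and the mates of the matched
inner vertices, and the parent of a nonroot base is its mate. A base has been
a base ever since it was reached.

So the tree path from the root to an outer vertex $v$ passes alternately
through sets and inner vertices, ending in $B_v$. Call this sequence of sets
and inner vertices the \emph{chain} of $v$.

\begin{lemma}
\label{lem:inv}
In every blossom step, $B_x$ is on the chain of $y$. Between steps the
following hold.
\begin{itemize}
\item[(I1)] For each outer $v$, $P(v)$ is an even path from the root to $v$.
It consists of $P(b(v))$ followed by zero or more vertices of $B_v$.
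\item[(I2)] If $v$ is below $w$ on the stack, then $P(v)$ is a prefix of
$P(w)$.
\item[(I3)] If $v$ is on the stack, then so is $b(v)$, no higher than $v$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonroot base $c$ has $P(c)=P(w),c',c$, where $w$ is the parent of $c'$. So
(I1), applied repeatedly, implies:
\begin{itemize}
\item[($*$)] $P(v)$ passes through exactly the members of the chain of $v$,
in order. It enters each set at its base $c$, and its prefix up to $c$ is
$P(c)$.
\end{itemize}

We use induction on the steps. Starting a tree, popping, path steps and grow
steps clearly preserve (I1)--(I3). Consider a blossom step for $e=xy$, and
let $b=b(x)$.

Look back to the moment when $y$ scanned $e$. Either $x$ was already reached,
or that scan made it an inner child of $y$. Since $b$ is an ancestor of $x$
(possibly $x$ itself) and was never inner, in both cases $b$ was already
reached. It was pushed when it was reached, and by (I3) it is still on the
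stack now. So $b$ was on the stack at that moment, when $y$ was the top, and
(I2) gives $b\in P(y)$. By ($*$), $B_x$ is on the chain of $y$.

If $B_y=B_x$ the step does nothing. Otherwise the chain of $y$ is the chain
of $x$ followed by
\[
u_j,\,C_j,\ \ldots,\ u_1,\,C_1=B_y ,
\]
where $u_i$ is inner and $u_i'$ is the base of the set $C_i$. The loop pushes
$u_1,\ldots,u_j$ in that order. It ends having added
$D=\bigcup_i(C_i\cup\{u_i\})$ to $B_x$. By ($*$), $P(x)$ is disjoint from
$D$.

The part of $P(y)$ from $u_i$ to $y$ lies in $D$, and it begins and ends with
a matched edge. So its reverse can be appended to $P(x),e$, and $P(u_i)$ is
an even path. It consists of $P(b)$ followed by vertices of $B_x\cup D$. By
($*$) the same is true of $P(v)$ for $v\in C_i$. This proves (I1).

Each of $P(x),P(u_1),\ldots,P(u_j)$ is a prefix of the next, which proves
(I2). Before the step all stack vertices were on $P(x)$, hence outside $D$,
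so their bases do not change. The new stack vertices have base $b$, which is
below them. This proves (I3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:search}]
By (I1) the output paths are augmenting, and every set is a blossom. The
paths are disjoint because each tree yields at most one. A free inner vertex
ends an output path, so the vertices of $I$ are matched. The sets $A$, $I$
and $B\in\B$ are disjoint by definition.

(i) By ($*$), a set meets $A$ exactly when its base is in $A$. A matched
vertex is in $A$ exactly when its mate is. Every free vertex outside $A$ is a
root. Since the bases are the roots and the mates of the matched inner
vertices, (i) follows.

(ii) An outer vertex outside $A$ has scanned all its unmatched edges.
Otherwise it was removed from the stack by a path step, and (I2) puts it on
the output path. Now let $vw$ leave $B\in\B$, with $v\in B$. If $vw$ is
matched, then $v$ is the base and $w\in I$ by (i). If not, $v$ has scanned
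$vw$, so $w$ is reached. Suppose $w\notin I\cup A$. Then $w$ is outer and has
also scanned $vw$. The later of the two scans put $v$ and $w$ in the same
set, a contradiction.
\end{proof}

\section{The data structure}
\label{sec:ds}

It remains to implement a search, and the rest of a round, in time and space
$O(m)$.

\paragraph*{Merging sets}
We use the incremental tree set union algorithm of Gabow and Tarjan
\cite{GT85}. It maintains a rooted tree whose vertices are partitioned into
subtrees, under three operations: add a leaf, as a set by itself; return the
top vertex of the set containing a given vertex; unite the set having a given
top vertex with the set of that vertex's parent. On a RAM it performs any
on-line sequence of $q$ operations, on a tree that grows to at most $n$
vertices, deterministically in time $O(q+n)$ and space $O(n)$.

Hang the search trees from a dummy root, and treat each inner vertex as a set
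by itself. Then $b(v)$ is one query, and each iteration of the loop in a
blossom step makes two unions. That iteration turns an inner vertex outer, so
there are at most $n$ iterations in all. Each vertex is pushed at most once.
Each edge is scanned at most twice, and one bit records whether it has been
scanned. So apart from handling paths, a search takes time $O(m)$. (Simply
relabelling the smaller set in each union gives $O(m+n\log n)$, so
\cite{GT85} matters only for very sparse graphs.)

\paragraph*{Recovering paths}
The paths $P(v)$ are not written down. Instead each nonroot outer vertex $v$
records the edge $xy$, directed from $x$, whose scan made it outer.

Call $(c,v)$ a \emph{good pair} if $c$ is on $P(v)$ and was a base just after
the step that made $v$ outer. Let $P(c,v)$ denote the part of $P(v)$ from $c$
on, and let $P(c,c)$ be the single vertex $c$ for any $c$. For a good pair
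with $c\ne v$,
\begin{equation}
\label{eq:path}
P(c,v)\;=\;P(c,x),\ \ \text{the reverse of }P(v',y),\ \ v .
\end{equation}
Indeed, among the vertices that $P(v)$ adds to $P(x)$, only $v$ can be a base
after the step. So $c$ is on $P(x)$, and \eqref{eq:path} restates the
definition of $P(v)$.

The recursion can be continued. The pair $(c,x)$ is good, because $c$ has
been a base since it was reached. In a grow step $v'=y$. In a blossom step
$(v',y)$ is good, because $v'$ is on $P(y)$ and was a base until that step.
Each use of \eqref{eq:path} contributes two edges, $xy$ and $v'v$. So the
edges of $P(c,v)$ are listed in time proportional to their number.

Taking $c$ to be the root produces the output paths, in total time $O(n)$.
Taking $c=b(v)$ at the end of the search produces an even path to $v$ within
its blossom. This reads only the mates and recorded edges of the nonbase
vertices of that blossom.

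\paragraph*{Contracting and expanding}
Represent $\Lam$ by its inclusion forest, which has fewer than $2n$ members.
When a blossom is contracted, its nonbase nodes simply keep their mates and
recorded edges. Later searches do not touch these while the nodes are
children. By the previous paragraph, this stores all the required paths in
$O(1)$ words per child. To expand $X$, find the child $Y$ (for a matched $X$,
by climbing the forest from the end of its matched edge) and apply
\eqref{eq:path}. Both operations take time $O(|X|)$. The sets contracted or
expanded in one round are disjoint, so they cost $O(n)$ together.

A round increases the height of the forest by at most 1. So the final
expansions of Phase 1 can be done in $k$ passes, each expanding all
nonsingleton nodes in time $O(n)$.

\paragraph*{Forming $H$}
One traversal of the forest finds the node containing each vertex $v$, and
the total $t(v)$. An edge $vw$ joining distinct nodes has load $t(v)+t(w)$.
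So $H$ is formed in time $O(m)$. All prices and totals are integers of
magnitude at most $k$.

\bigskip
Phase 1 thus takes time $O(km)$. By Lemma \ref{lem:gap}, Phase 2 performs at
most $\frac34\sqrt n+1$ searches, and by Section \ref{sec:approach} it ends
with a maximum matching. Only $M$ and the forest, with their $O(n)$ words of
data, are carried from one search to the next. We have proved:

\begin{theorem}
On any graph, the deterministic algorithm of Fig.~\ref{fig:main} computes a
maximum cardinality matching using $O(\sqrt n\,m)$ time and $O(m)$ space.
\end{theorem}

\end{document}
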